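# Approximating Vertex Cover Reconfiguration: Short Sequences and the Limits of PSPACE-hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Minmax Vertex Cover Reconfiguration, one vertex cover must be turned into another by adding or removing one vertex at a time, keeping the largest intermediate cover as small as possible. A 2-approximation is easy. Hirahara and Ohsaka (ICALP 2024) proved that a $(2-\varepsilon)$-approximation is PSPACE-hard on $\mathrm{poly}(1/\varepsilon)$-uniform hypergraphs. We prove that this fails for graphs, unless NP = PSPACE. Every instance on a graph has a $(2/\sqrt3+\varepsilon)$-approximate sequence of *linear length*, so this approximation is in NP; here $2/\sqrt3\approx1.155$. The result rests on a sharp structural threshold: covers of size at most $k$ form a bounded number of mutually reachable classes when sizes up to $(2/\sqrt3+\varepsilon)k$ are allowed, and this fails for every smaller constant. We also prove that a $(13/12-\varepsilon)$-approximation on graphs is PSPACE-hard. On $r$-uniform hypergraphs, we show that PSPACE-hardness ends at $2-\Theta(1/r^2)$.

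## 1 Introduction

### 1.1 Background

A reconfiguration problem asks whether two feasible solutions can be connected by small changes that preserve feasibility. Such problems are often PSPACE-complete, and the shortest connection can be exponentially long. Ito et al. [IDH+11] proposed to relax feasibility along the way, and asked whether the resulting approximation problems remain PSPACE-hard. The distinction from NP-hardness matters: under NP ≠ PSPACE, PSPACE-hardness says that even the relaxed problem has no short solutions in general.

One of the basic examples is Minmax Vertex Cover Reconfiguration. Passing through the union of the two given covers is a 2-approximation [IDH+11]. Hirahara and Ohsaka [HO24a] proved that every smaller constant factor is PSPACE-hard for Set Cover Reconfiguration. They proved the same for vertex covers of hypergraphs, provided that the uniformity grows polynomially in $1/\varepsilon$ as the factor $2-\varepsilon$ approaches 2.

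For ordinary graphs, the best PSPACE-hardness result we know of gives an unspecified factor $1+\varepsilon_0$ [Ohs23, HO24b, GKMRW25]. We know of no short sequences that achieve a constant factor below 2. This leaves two questions. *Is 2 also the threshold for graphs? How does the threshold depend on the uniformity?*

### 1.2 Our Results

The answer to the first question is no, by a wide margin.

**Theorem 1.1** (informal; see Theorem 3.1). *Suppose two vertex covers of a graph can be connected through covers of size at most $k$. Then they can be connected in $O_\varepsilon(k)$ steps through covers of size at most $(2/\sqrt3+\varepsilon)k$. In particular, a $(2/\sqrt3+\varepsilon)$-approximation is in NP.*

Behind this is a sharp threshold in the structure of the solution space.

**Theorem 1.2** (informal; see Lemma 3.3 and Proposition 3.7). *Group the vertex covers of size at most $k$ by reachability through covers of size at most $\rho k$. If $\rho>2/\sqrt3$, the number of classes is bounded by a function of $\rho$ alone. If $1\le\rho<2/\sqrt3$, it is unbounded.*

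PSPACE-hardness holds not far below this factor.

**Theorem 1.3** (informal; see Theorem 5.1). *On graphs, Minmax Vertex Cover Reconfiguration is PSPACE-hard to approximate within any factor below $13/12\approx1.083$.*

Together with a simple NP-hardness reduction, this gives three regimes for one problem.

**Corollary 1.4** (see Section 5.3). *On graphs, approximation within a factor $\rho$ is PSPACE-complete for $1\le\rho<13/12$, NP-complete for $2/\sqrt3<\rho\le1.22$, and in P for $\rho\ge2$.*

We answer the second question up to a constant.

**Theorem 1.5** (informal; see Theorems 3.1 and 5.4). *On $r$-uniform hypergraphs, approximation within $2-1/(r^2+2)$ is in NP. For all large $r$, approximation within $2-O(1/r^2)$ is PSPACE-hard.*

Thus, under NP ≠ PSPACE, the least uniformity at which a $(2-\varepsilon)$-approximation is PSPACE-hard is $\Theta(\varepsilon^{-1/2})$.

We do not determine the exact threshold of PSPACE-hardness for graphs. Our results confine it to $[13/12,\,2/\sqrt3]$. The lower bound in Theorem 1.2 is structural and does not imply hardness.

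### 1.3 Proof Overview

**Short sequences.** It suffices to show that, among any sufficiently large collection of covers, some two are joined by a short detour. Ramsey's theorem gives covers $C_1,C_2,\dots$ that behave as if each vertex $v$ joined them independently with some probability $y_v$.

We move from $C_1$ to $C_2$ and use the other covers to schedule the move. Each vertex reads its memberships in $C_3,C_4,\dots$ as a binary number. Vertices of $C_1\setminus C_2$ leave in increasing order of this number, while vertices of $C_2\setminus C_1$ enter in decreasing order. Every intermediate set is a cover. A vertex with $y_v=1-p$ contributes at most about
$$\frac{1-p^2}{1-p+p^2}\cdot y_v\ \le\ \frac2{\sqrt3}\,y_v$$
to its size when $p\le1/2$, and at most about $y_v$ otherwise.

**Hardness.** We start from the PCRP theorem and encode assignments on large tuples of constraints. The difficulty specific to reconfiguration is that a cheating sequence can hold two assignments at once and shift its weight from one to the other. Section 4 shows that this is impossible as long as one local view keeps a strict majority. In Section 5, we construct graphs and hypergraphs in which losing the majority forces a large cover.

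### 1.4 Related Work

Hirahara and Ohsaka [HO26] found the threshold of PSPACE-hardness for Maxmin $q$-CSP Reconfiguration, and gave short sequences beyond it. Theorem 1.1 is a result of the same kind. On bipartite graphs, even exact Vertex Cover Reconfiguration is NP-complete [LM19]. Hoang et al. [HOST26] study the independent set objective; complementation does not preserve approximation factors. For the static Vertex Cover problem, a recent preprint proves NP-hardness of every factor below 2 [OAI26]. We do not use it.

Several of our tools have earlier sources. Lexicographic families and shifting come from extremal set theory [Fra87, FT18]. Our hard graph is an FGLSS graph [FGLSS96] of a long code test with two free bits, in the style of [BGS98, Hås01]. Our hard hypergraph uses the biased long code as in [DGKR05]. Section 4 is a direct product argument in the spirit of [DG08, IKW12]. Decoding a majority assignment and interpolating between consecutive decodings follows [HO24a, HO26].

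## 2 Preliminaries

### 2.1 Notations

We write $[n]=\{1,\dots,n\}$. The measure $\mu_y$ on subsets of a finite set includes each element independently with probability $y$. A family is *intersecting* if any two members, possibly equal, meet. Two families are *cross-intersecting* if every member of one meets every member of the other.

### 2.2 Reconfiguration of Vertex Covers

A *cover* of a hypergraph is a vertex set that meets every edge. A *reconfiguration sequence* is a sequence of covers in which consecutive covers differ in at most one vertex. Its *cost* is the largest size of a cover in it. Given covers $C^{\mathsf{start}}$ and $C^{\mathsf{goal}}$, let $\mathsf{opt}$ be the least cost of a sequence between them.

For $\rho\ge1$, the problem **$\rho$-Gap** has an additional input $k$ and asks to distinguish $\mathsf{opt}\le k$ from $\mathsf{opt}>\rho k$. It belongs to PSPACE by Savitch's theorem.

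A *hop* from a cover $C$ to a cover $C'$ first adds $C'\setminus C$ and then removes $C\setminus C'$. Its cost is $|C\cup C'|$, and it takes at most that many steps.

We may use vertex weights, measuring a cover by its total weight, and we may use edges with fewer than $r$ vertices.

**Observation 2.1.** *Fix $r\ge2$. An instance with positive integer weights and nonempty edges of size at most $r$ can be converted into an unweighted $r$-uniform instance with the same $\mathsf{opt}$. The time is polynomial in the instance size and the total weight.*

*Proof.* Replace each vertex by as many twins as its weight, and each edge by all choices of one twin per vertex. Pad short edges with fresh vertices. A weighted sequence is simulated by moving twins one at a time.

Conversely, take a cover of the new instance. Replace each padding vertex by a fixed twin in its edge, and keep the original vertices whose twins are all present. This gives a cover whose weight is at most the size we started with. One step changes it by at most one vertex. ∎

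The weights in our reductions are rational, with a polynomially bounded common denominator.

### 2.3 Probabilistically Checkable Reconfiguration Proofs

A Boolean $q$-CSP $\Phi$ consists of $n$ constraints. Each constraint $c$ has $q$ *slots* occupied by variables, and a set $\mathrm{Sat}(c)\subseteq\{0,1\}^q$ of accepted patterns. Let $\mathsf{unsat}(x)$ be the fraction of constraints that an assignment $x$ violates. A sequence of assignments changes one variable at a time.

We use the bounded-occurrence form of the PCRP theorem [HO24b, GKMRW25, Ohs23]; see [HO24a, Proposition 3.1].

**Theorem 2.2.** *There are constants $q,\Delta\in\mathbb N$ and $\delta>0$ with the following property. Given a Boolean $q$-CSP in which each variable occupies between $1$ and $\Delta$ slots, and satisfying assignments $x^{\mathsf{start}},x^{\mathsf{goal}}$, it is PSPACE-hard to distinguish the following cases:*

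- *(Completeness) Some sequence from $x^{\mathsf{start}}$ to $x^{\mathsf{goal}}$ consists of satisfying assignments.*
- *(Soundness) Every such sequence contains an assignment $x$ with $\mathsf{unsat}(x)>\delta$.*

We may assume that $n$ exceeds any fixed constant, since smaller instances can be solved directly.

## 3 Short Reconfiguration Sequences

**Theorem 3.1.** *Suppose $\mathsf{opt}\le k$.*

1. *On graphs, for every $\varepsilon>0$, there is a sequence of length $O_\varepsilon(k)$ and cost at most $(2/\sqrt3+\varepsilon)k$.*
2. *On $r$-uniform hypergraphs, there is a sequence of length $O(r^4k)$ and cost at most $\bigl(2-\frac1{r^2+2}\bigr)k$.*

*Consequently, $\rho$-Gap is in NP for these factors.*

The short sequence is the NP witness. Its existence follows from Lemma 3.2, combined with Lemma 3.3 for graphs and Lemma 3.6 for hypergraphs. Throughout, $k\ge1$.

### 3.1 From Pairs to Sequences

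**Lemma 3.2.** *Let $L\ge k$. Suppose that among any $R$ covers of size at most $k$, some two are joined by at most $T$ hops of cost at most $L$. If $\mathsf{opt}\le k$, then $C^{\mathsf{start}}$ and $C^{\mathsf{goal}}$ are joined by at most $R(2T+1)$ such hops.*

*Proof.* Measure distance by the number of hops of cost at most $L$. Among the covers of an optimal sequence, choose a maximal set of *centers* with pairwise distances greater than $T$. There are fewer than $R$ centers, and each cover of the sequence is within distance $T$ of one.

Assign such a center to each cover. The centers of consecutive covers are within distance $2T+1$. Delete the loops from the resulting walk on centers. What remains gives a route of at most $2T+(R-2)(2T+1)$ hops. ∎

### 3.2 Graphs

**Lemma 3.3.** *For every $\varepsilon>0$ there are $R$ and $T$ such that, among any $R$ covers of size at most $k$ in a graph, some two are joined by at most $T$ hops of cost at most $(2/\sqrt3+\varepsilon)k$.*

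We need two claims. The first finds covers that behave like independent samples. We identify a set with its indicator function.

**Claim 3.4.** *For every $\ell$ and $\eta>0$ there is $R$ with the following property. Among any $R$ sets of size at most $k$, there are sets $C_1,\dots,C_\ell$ and numbers $y_v\in[0,1]$ with $\sum_vy_v\le k$ such that every $f:\{0,1\}^\ell\to\{0,1\}$ with $f(0,\dots,0)=0$ satisfies*
$$\sum_v f\bigl(C_1(v),\dots,C_\ell(v)\bigr)\ \le\ \sum_v\mathbb E_{\mu_{y_v}}[f]+\eta k .$$

*Proof.* Let $\eta'=\eta/(2\cdot3^\ell)$ and $N\ge\ell^2/\eta'$. For each $j\le\ell$, color each $j$-element subcollection by the size of its intersection, rounded down to a multiple of $\eta'k$. The number of colors is independent of $k$. For large $R$, Ramsey's theorem gives sets $C_1,\dots,C_N$ on which all $\ell$ colorings are constant.

Let $y_v$ be the fraction of these $N$ sets that contain $v$. Then $\sum_vy_v^j$ is the expected intersection size of $j$ sets sampled with replacement. The sampled indices are distinct except with probability at most $\eta'$. Hence, for every nonempty $J\subseteq[\ell]$,
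$$\Bigl|\,\bigl|\textstyle\bigcap_{i\in J}C_i\bigr|-\sum_vy_v^{|J|}\Bigr|\le2\eta'k .$$
The multilinear expansion of $f$ has no constant term, and its coefficient on $J$ has absolute value at most $2^{|J|}$. Summing over $J$ gives a total error of at most $3^\ell\cdot2\eta'k=\eta k$. ∎

The second claim is where the constant arises. We identify $d$-bit strings with integers, and write $\bar\tau=2^d-1-\tau$ for the bitwise complement of $\tau$.

**Claim 3.5.** *Let $d$ be even, $y\in[0,1]$, and $p=1-y$. Let $Z$ have $d$ independent bits, each equal to $1$ with probability $y$. For every $d$-bit string $\tau$,*
$$y+p\bigl(\Pr[Z\ge\tau]+\Pr[Z\ge\bar\tau]\bigr)\le\frac2{\sqrt3}+2^{-d}.$$

*Proof.* Put $h=\Pr[Z<\tau]+\Pr[Z<\bar\tau]$. The left-hand side equals $1+p-ph$.

If $y\le1/2$, then $Z$ is stochastically dominated by a uniform string. So $h\ge(\tau+\bar\tau)/2^d=1-2^{-d}$, and the claim follows.

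Suppose $y\ge1/2$. Define $u_0=0$ and $u_{j+1}=p+p^2+py\,u_j$. This sequence increases to
$$u^*=\frac{p(1+p)}{1-py}\le1,$$
and $u^*-u_j\le(py)^j\le4^{-j}$.

We show that $h\ge u_{d/2}$ by induction on $d$. The case $d=0$ is trivial. For $d\ge2$, we may assume by symmetry that $\tau$ begins with $1$. Let $A$ and $B$ be the two terms of $h$ computed from the last $d-2$ bits, so that $A+B\ge u:=u_{d/2-1}$.

- If $\tau$ begins with $10$, then $h=p+p^2+py(A+B)\ge u_{d/2}$.
- If $\tau$ begins with $11$, then $h=p+py+y^2A+p^2B\ge p+py+p^2u$. The last expression exceeds $u_{d/2}$ by $p(y-p)(1-u)\ge0$.

Thus $h\ge u^*-2^{-d}$. Finally,
$$1+p-pu^*=\frac{1-p^2}{1-p+p^2}\le\frac2{\sqrt3}. \tag{3.1}$$
The inequality rearranges to $(2+\sqrt3)\bigl(p-(2-\sqrt3)\bigr)^2\ge0$. It is an equality at $p=2-\sqrt3$. ∎

*Proof of Lemma 3.3.* Choose an even $d$ with $2^{-d}\le\varepsilon/2$. Apply Claim 3.4 with $\ell=d+2$ and $\eta=\varepsilon/2$. Let $z(v)$ be the integer with bits $C_3(v),\dots,C_{d+2}(v)$. For $0\le\tau\le2^d$, define
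$$D_\tau=(C_1\cap C_2)\ \cup\ \{v\in C_1\setminus C_2: z(v)\ge\tau\}\ \cup\ \{v\in C_2\setminus C_1: z(v)\ge2^d-\tau\}.$$
Then $D_0=C_1$ and $D_{2^d}=C_2$.

Each $D_\tau$ is a cover. Indeed, an edge that misses $C_1\cap C_2$ has endpoints $v\in C_1\setminus C_2$ and $v'\in C_2\setminus C_1$. Every $C_i$ contains one of them, so $z(v)+z(v')\ge2^d-1$. If $z(v)<\tau$, it follows that $z(v')\ge2^d-\tau$.

The union $D_\tau\cup D_{\tau+1}$ has the same form, with thresholds $\tau$ and $\bar\tau$. Its indicator is a function $f$ of $C_1(v),\dots,C_{d+2}(v)$ with $f(0,\dots,0)=0$. By Claim 3.5,
$$\mathbb E_{\mu_y}[f]=y^2+y(1-y)\bigl(\Pr[Z\ge\tau]+\Pr[Z\ge\bar\tau]\bigr)\le\Bigl(\frac2{\sqrt3}+\frac\varepsilon2\Bigr)y .$$
Claim 3.4 now gives $|D_\tau\cup D_{\tau+1}|\le(2/\sqrt3+\varepsilon)k$. So $T=2^d$ hops suffice. ∎

### 3.3 Hypergraphs

**Lemma 3.6.** *Among any $R=r^2(r^2+2)$ covers of size at most $k$ in an $r$-uniform hypergraph, some two are joined by at most two hops of cost at most $\bigl(2-\frac1{r^2+2}\bigr)k$.*

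*Proof.* If two of the covers share at least $k/(r^2+2)$ vertices, one hop suffices. Otherwise, let $y_v$ be the fraction of the covers that contain $v$. Then
$$\sum_vy_v^2\le\frac kR+\frac k{r^2+2}.$$
The values $y_v$ sum to at least $1$ on every edge, so $K=\{v:y_v\ge1/r\}$ is a cover. Moreover,
$$|K|\le r^2\sum_vy_v^2\le\Bigl(1-\frac1{r^2+2}\Bigr)k.$$
Any two of the covers are therefore joined through $K$. ∎

This completes the proof of Theorem 3.1.

### 3.4 Optimality of $2/\sqrt3$ for Pairs

Lemma 3.3 proves the first half of Theorem 1.2. We now prove the second half.

**Proposition 3.7.** *For every $\varepsilon>0$ and all large $R$, there is a graph with $R$ covers of a common size $k$ such that every sequence between two of them has cost at least $(2/\sqrt3-\varepsilon)k$.*

We use Hilton's form of the Kruskal–Katona theorem (see [FT18]): if two families of $a$-subsets of $[N]$ are cross-intersecting and $N\ge2a$, then so are the lexicographic initial segments of the same sizes.

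*Proof.* Fix a rational $p<1/2$ close to $2-\sqrt3$, and put $y=1-p$. In this proof, the bits of $Z$ equal $1$ with probability $p$. Hilton's theorem implies that, for cross-intersecting families $\mathcal A,\mathcal B$ on a finite set $X$ and any bit string $\omega$,
$$\mu_p(\mathcal A)>\Pr[Z\ge\omega]\quad\Longrightarrow\quad\mu_p(\mathcal B)\le\Pr[Z\ge\bar\omega]. \tag{3.2}$$
To see this, embed $X$ in $[N]$ and replace each family by the $\lfloor pN\rfloor$-sets whose trace on $X$ belongs to it. The densities tend to the $\mu_p$-measures as $N\to\infty$. If (3.2) failed, the two initial segments would contain all sets with prefix $\omega$ and all sets with prefix $\bar\omega$, respectively. These include a disjoint pair, since $p<1/2$.

Consider the graph on the subsets of $[R]$, weighted by $\mu_p$, in which disjoint sets are adjacent and $\emptyset$ has a loop. The complements of its covers are the intersecting families. For each $i\in[R]$, the cover $\{S:i\notin S\}$ has weight $y$.

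Let $\tau=1010\cdots10$ have $d$ bits. Put $B=\Pr[Z\ge\tau]$ and $A=\Pr[Z\ge\bar\tau]$. Prefixing $10$ to $\tau$ replaces $A+B$ by $p+p^2+py(A+B)$. Hence $A+B\to u^*$ as $d\to\infty$.

Follow a sequence from the $i$th cover to another one. For the current intersecting family $\mathcal F$, let
$$\mathcal F_0=\{S\in\mathcal F:i\notin S\},\qquad\mathcal F_1=\{S\setminus\{i\}:i\in S\in\mathcal F\}.$$
These are cross-intersecting families on $[R]\setminus\{i\}$. The measure of $\mathcal F_0$ goes from $0$ to $p$, in steps of at most $y^{R-1}$.

Consider the first time that it exceeds $pB$. Applying (3.2) with $\omega=1\tau$ gives $\mu_p(\mathcal F_1)\le p+yA$. At that time, the cover has weight
$$1-p\,\mu_p(\mathcal F_1)-y\,\mu_p(\mathcal F_0)\ \ge\ y\bigl(1+p-p(A+B)\bigr)-y^R .$$
By the equality case of (3.1), this is at least $(2/\sqrt3-\varepsilon)y$ when $p$ is close enough to $2-\sqrt3$ and $d,R$ are large. Observation 2.1 removes the weights. ∎

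## 4 Decoding Along a Reconfiguration Sequence

This section proves the soundness statement that both of our PSPACE-hardness reductions use. Fix an instance $\Phi$ of Theorem 2.2 and a constant $\gamma\in(0,1)$. Set
$$\eta=\frac\delta{3q},\qquad m=\Bigl\lceil\frac q\eta\ln\frac2{\gamma^2}\Bigr\rceil,\qquad M=\Bigl\lceil\frac{8m^2}{\gamma^3}\Bigr\rceil,\qquad\xi=\frac{\gamma\eta}2 .$$
Let $\nu$ be the distribution of the variable in a uniformly random slot of a uniformly random constraint.

### 4.1 Windows and Strategies

A *large window* is a tuple $w=(c_1,\dots,c_M)$ of constraints, sampled independently and uniformly. Its set of *labels* is $\Sigma_w=\prod_j\mathrm{Sat}(c_j)$. A given variable occurs in $w$ with probability at most $M\Delta/n$.

A *selector* $\sigma$ chooses an ordered tuple of $m$ distinct positions of $[M]$ and one slot at each, uniformly at random. It extracts from $w$ a *small window* $v=\sigma(w)=(i_1,\dots,i_m)$ of variables, which has distribution $\nu^m$. It also extracts from each label $a\in\Sigma_w$ a string $\sigma(a)\in\{0,1\}^m$.

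A satisfying assignment $x$ induces a label $x|_w$, and $\sigma(x|_w)=x|_{\sigma(w)}$.

A *strategy* $P$ assigns to each $w$ a nonnegative measure $P_w$ on $\Sigma_w$ of total mass at most $1$. It induces measures $Q_v$ on $\{0,1\}^m$ by
$$Q_v(\beta)=\mathbb E_{w,\sigma}\bigl[P_w(\sigma^{-1}(\beta))\bigm|\sigma(w)=v\bigr].$$
We use the following terms.

- The *margin* of $v$ is $\max_\beta\bigl(Q_v(\beta)-\sum_{\beta'\ne\beta}Q_v(\beta')\bigr)$.
- $P$ is *decisive* if the margin is at least $\gamma$ with probability at least $\gamma$ over $v$.
- $P$ is *faithful to $x$* if every $P_w$ is supported on $x|_w$.
- The *distance* between $P$ and $P'$ is $\mathbb E_w\sum_a|P_w(a)-P'_w(a)|$.

**Theorem 4.1.** *Suppose there is a sequence of decisive strategies in which consecutive distances are at most $\xi$, the first strategy is faithful to $x^{\mathsf{start}}$, and the last is faithful to $x^{\mathsf{goal}}$. Then $\Phi$ is not in the soundness case of Theorem 2.2.*

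### 4.2 Proof of Theorem 4.1

For a strategy $P$ and $h\in[m]$, define
$$Y_h=\sum_aP_w(a)(-1)^{\sigma(a)_h},\qquad\mathsf{bias}(i)=\mathbb E[Y_h\mid i_h=i].$$
By the symmetry of the selector, $\mathsf{bias}$ does not depend on $h$. We first show that the other variables of a small window have little effect on it.

**Lemma 4.2.** *For every function $F$ from large windows to $[-1,1]$, and every $h\in[m]$,*
$$\mathbb E_v\bigl(\mathbb E[F\mid v]-\mathbb EF\bigr)^2\le\frac mM,\qquad\mathbb E_v\bigl(\mathbb E[Y_h\mid v]-\mathsf{bias}(i_h)\bigr)^2\le\frac mM .$$

*Proof.* Let $F=\sum_{U\subseteq[M]}F_U$ be the Efron–Stein decomposition (see [OD14, Section 8.3]). The terms are orthogonal, and conditioning on the coordinates in $J$ keeps exactly the terms with $U\subseteq J$. A nonempty $U$ lies in a random $m$-set $J$ with probability at most $m/M$. So the conditional expectation of $F$, given the selector and the selected constraints, has variance at most $m/M$. The window $v$ is a function of these data, and Jensen's inequality gives the first bound.

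For the second bound, let $X$ consist of the $h$th selected position, its slot, and its constraint. Let $v^-$ be $v$ without $i_h$. Given $X$, the value $Y_h$ is a function of the other $M-1$ constraints, and $v^-$ is extracted from $m-1$ random positions among them. The same argument gives
$$\mathbb E\bigl(\mathbb E[Y_h\mid X,v^-]-\mathbb E[Y_h\mid X]\bigr)^2\le\frac{m-1}{M-1}\le\frac mM .$$
Now $i_h$ is a function of $X$, and $v^-$ is independent of $X$. Conditioning on $v$ therefore turns the two terms into $\mathbb E[Y_h\mid v]$ and $\mathsf{bias}(i_h)$. Apply Jensen's inequality again. ∎

Decode $P$ to the assignment $\pi$ with $\pi_i=0$ if $\mathsf{bias}(i)\ge0$ and $\pi_i=1$ otherwise. Call a variable $i$ *settled* if $|\mathsf{bias}(i)|\ge\gamma/2$.

**Lemma 4.3.** *If $P$ is decisive, then the unsettled variables have $\nu$-measure at most $\eta$, and $\mathsf{unsat}(\pi)\le\eta$.*

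*Proof.* Call $v$ *typical* if $|\mathbb E[Y_h\mid v]-\mathsf{bias}(i_h)|\le\gamma/2$ for all $h$. By Lemma 4.2, Markov's inequality, and a union bound, this fails with probability at most $4m^2/(M\gamma^2)\le\gamma/2$. So with probability at least $\gamma/2$, the window $v$ is typical and has margin at least $\gamma$.

Fix such a window, and let $\beta$ attain its margin. Since $\mathbb E[Y_h\mid v]=\sum_{\beta'}Q_v(\beta')(-1)^{\beta'_h}$, we have $(-1)^{\beta_h}\mathbb E[Y_h\mid v]\ge\gamma$ for all $h$. Thus all variables of $v$ are settled, and $\beta=\pi|_v$. We conclude that
$$\nu(\text{settled})^m\ge\frac\gamma2,\qquad\mathbb E_v\,Q_v(\pi|_v)\ge\frac{\gamma^2}2 . \tag{4.1}$$

If $\pi$ violates a constraint of $w$, every label of $w$ disagrees with $\pi$ in at least one slot of that constraint. The selected constraints are independent and uniform, and their slots are chosen independently. Hence
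$$\mathbb E_v\,Q_v(\pi|_v)\le\bigl(1-\mathsf{unsat}(\pi)/q\bigr)^m .$$
Both assertions now follow from (4.1) and the choice of $m$. ∎

*Proof of Theorem 4.1.* Decode every strategy in the sequence. Measure the distance between two assignments by the $\nu$-measure of the variables on which they differ.

For consecutive strategies, $\mathbb E_{i\sim\nu}|\mathsf{bias}(i)-\mathsf{bias}'(i)|\le\xi$. A settled variable can change its decoded value only if its bias moves by at least $\gamma/2$. So consecutive decoded assignments are at distance at most $\eta+2\xi/\gamma=2\eta$.

A strategy faithful to $x$ decodes every settled variable according to $x$. So the first and last decoded assignments are within distance $\eta$ of $x^{\mathsf{start}}$ and $x^{\mathsf{goal}}$, respectively.

Connect all these assignments in order, flipping the differing variables one at a time. Every intermediate assignment is within distance $2\eta$ of a decoded one. It therefore violates at most an $\eta+2q\eta\le\delta$ fraction of the constraints. ∎

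## 5 Applications

### 5.1 PSPACE-hardness on Graphs

**Theorem 5.1.** *For every $1\le\rho<13/12$, $\rho$-Gap on graphs is PSPACE-complete.*

**Reduction.** Choose $\gamma>0$ with $\rho(3/4+\gamma)<13/16-\gamma$, and use the windows of Section 4.

The vertices are the tuples $(w,\sigma,S,T)$ with $S\subseteq\{0,1\}^m$ and $T\subseteq\Sigma_w$. The weight of a vertex is its probability when all four entries are sampled uniformly. Such a vertex has

- the *small set* $S$, located at $\sigma(w)$, and
- the *large set* $T\cap\sigma^{-1}(S)$, located at $w$.

Two vertices are adjacent if they have disjoint small sets at the same small window, or disjoint large sets at the same large window. A vertex may be adjacent to itself.

For a satisfying assignment $x$, let
$$I(x)=\bigl\{(w,\sigma,S,T):\ x|_{\sigma(w)}\in S,\ x|_w\in T\bigr\}.$$
This set is independent and has weight $1/4$. The starting and goal covers are the complements of $I(x^{\mathsf{start}})$ and $I(x^{\mathsf{goal}})$. Since $m$ and $M$ are constants, the reduction takes polynomial time.

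**Correctness.** Theorem 5.1 follows from the next two lemmas and Observation 2.1.

**Lemma 5.2** (Completeness). *In the completeness case, $\mathsf{opt}\le3/4+\gamma$.*

*Proof.* If $x$ and $x'$ differ in one variable, then $I(x)$ and $I(x')$ agree on all vertices whose large window avoids that variable. The hop between their complements costs at most $3/4+M\Delta/n$. ∎

**Lemma 5.3** (Soundness). *In the soundness case, $\mathsf{opt}\ge13/16-\gamma$.*

*Proof.* Let $I$ be an independent set. Its large sets at $w$ form an intersecting family. Extend this family, by a fixed rule, to a maximal intersecting family $\mathcal F_w$. A maximal intersecting family is closed upward and contains exactly one set of each complementary pair. Define $\mathcal G_v$ in the same way from the small sets at $v$.

Let $f_w$ and $g_v$ be the $\pm1$-valued indicators of these families; both have mean zero. We use Fourier expansions in the characters $\chi_a$, where $\chi_a(T)=1$ if $a\in T$ and $\chi_a(T)=-1$ otherwise. Define a strategy by
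$$P_w(a)=\sum_{\alpha\ni a}\frac{\widehat{f_w}(\alpha)^2}{|\alpha|}.$$
By Parseval's identity, each $P_w$ has mass $1$.

Fix $W\subseteq\Sigma_w$ and let $T$ be uniform. If $T\cap W\in\mathcal F_w$, then $T\cap W$ forces $f_w(T)=1$. If $W\setminus T\in\mathcal F_w$, it forces $f_w(T)=-1$. These events are disjoint and equally likely, so
$$2\Pr_T[T\cap W\in\mathcal F_w]\le\mathbb E\bigl(\mathbb E[f_w\mid T\cap W]\bigr)^2=\sum_{\alpha\subseteq W}\widehat{f_w}(\alpha)^2\le P_w(W).$$
Apply this with $W=\sigma^{-1}(S)$. Since $\Pr_S[S\in\mathcal G_v,\ \beta\in S]=(1+\widehat{g_v}(\{\beta\}))/4$, we obtain
$$\mathrm{weight}(I)\le\frac12\,\mathbb E\bigl[\mathbf 1[S\in\mathcal G_v]\,P_w(\sigma^{-1}(S))\bigr]=\frac18\,\mathbb E_v\sum_\beta Q_v(\beta)\bigl(1+\widehat{g_v}(\{\beta\})\bigr). \tag{5.1}$$

For $\beta\ne\beta'$, we have $\widehat{g_v}(\{\beta\})+\widehat{g_v}(\{\beta'\})\le\mathbb E|\chi_\beta+\chi_{\beta'}|=1$. So either all these coefficients are at most $1/2$, or one equals $1/2+e$ with $0<e\le1/2$ and all others are at most $1/2-e$. In both cases,
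$$\sum_\beta Q_v(\beta)\,\widehat{g_v}(\{\beta\})\le\frac12+\frac12\max\{0,\mathrm{margin}(v)\}.$$
If $P$ is not decisive, the expectation of this maximum is at most $2\gamma$. Then (5.1) gives $\mathrm{weight}(I)\le3/16+\gamma/8$.

Now suppose some sequence has cost below $13/16-\gamma$. The complements of its covers have weight above $3/16+\gamma$, so their strategies are all decisive. One step changes the strategy at no more than one large window, and hence by distance at most $2n^{-M}\le\xi$.

For $I=I(x)$, the large sets at $w$ are exactly the sets containing $x|_w$. Thus $f_w=\chi_{x|_w}$, and the strategy is faithful to $x$. By Theorem 4.1, we are not in the soundness case. ∎

### 5.2 PSPACE-hardness on Hypergraphs

**Theorem 5.4.** *For every $r\ge258$, $(2-3600/r^2)$-Gap on $r$-uniform hypergraphs is PSPACE-complete.*

Set
$$D=\lfloor(r-2)/16\rfloor,\qquad y=1/D,\qquad s=8D+1 .$$
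Then $2s\le r$, and $y\le1/16$, and $y\le18/r$.

The *residue* of a tuple of subsets of a ground set is the set of elements that lie in none of them. For a family $\mathcal U$, let $\ell(\mathcal U)$ be the least size of a residue of $s$ members, with repetition allowed. Put $\ell(\emptyset)=\infty$.

We use Frankl's shifting lemma [Fra87] (see also [DGKR05]), stated for complements. Suppose every $s'$ members of a family on $[N]$ have a residue of size at least $t$. Then there is a family with the same property and the same number of sets of each size in which every member $S$ satisfies
$$\bigl|[t+s'j]\setminus([N]\setminus S)\bigr|\le j\quad\text{for some }j\ge0. \tag{5.2}$$

**Lemma 5.5.** *If $\ell(\mathcal U)>2D$, then $\mu_y(\mathcal U)\le1/2$. If $\ell(\mathcal U)\ge2$, then $\mu_y(\mathcal U)\le(1-y)^2$.*

*Proof.* Let $s'\in\{s-1,s\}$, so that $s'y\ge8$. Consider a family satisfying (5.2). Extend a $\mu_y$-random set independently to the positions beyond $N$. Then (5.2) implies that it has at most $j$ elements among the first $t+s'j$ positions.

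A binomial variable $X$ with parameters $(L,y)$ satisfies $\Pr[X\le j]\le2^j\,\mathbb E[2^{-X}]\le2^je^{-yL/2}$. Also, $\sum_{j\ge1}(2e^{-4})^j<0.04$. A union bound over $j$ gives two estimates.

1. The family has measure at most $1.04\,e^{-ty/2}$.
2. Its members that meet $[t]$ have measure at most $0.04\,ty$. Indeed, such a member needs $j\ge1$, and it has at most $j$ elements among the $s'j$ positions after $t$.

The first estimate, with $t=2D$, proves the first assertion. The second, with $t=1$, shows that a family in which every $s-1$ members have a nonempty residue has measure at most $1-0.96y$.

Now suppose $\ell(\mathcal U)\ge2$, and assume (5.2) with $t=2$ and $s'=s$. If no member meets $\{1,2\}$, we are done. Otherwise, fix a member that does. Together with it, any $s-1$ members avoiding $\{1,2\}$ leave a residue element outside $\{1,2\}$. Apply the last bound to those members, on the remaining ground set. This gives
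$$\mu_y(\mathcal U)\le(1-y)^2(1-0.96y)+0.08y\le(1-y)^2. \qquad∎$$

**Reduction.** Use the windows of Section 4 with $\gamma=y^2/2$. There are two kinds of vertices:

- *label vertices* $(v,\beta)$ with $\beta\in\{0,1\}^m$, of weight $\Pr[v]$;
- *set vertices* $(w,S)$ with $S\subseteq\Sigma_w$, of weight $8\Pr[w]\,\mu_y(S)$.

There are also two kinds of edges.

- **(E1)** Take $S_1,\dots,S_s\subseteq\Sigma_w$ whose residue $B$ has size at most $2D$, and a selector $\sigma_a$ for each $a\in B$. The edge consists of all $(w,S_j)$ and all $(\sigma_a(w),\sigma_a(a))$ for $a\in B$.
- **(E2)** Take $w,w',\sigma,\sigma'$ with $\sigma(w)=\sigma'(w')$. Take $s$ subsets $S_j$ of $\Sigma_w$ with residue $B$, and $s$ subsets $S'_j$ of $\Sigma_{w'}$ with residue $B'$, such that $\sigma(B)\cap\sigma'(B')=\emptyset$. The edge consists of all $(w,S_j)$ and all $(w',S'_j)$.

Every edge has at most $2s\le r$ vertices, and the hypergraph has polynomial size.

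For a satisfying assignment $x$, let $C(x)$ consist of all $(v,x|_v)$ and all $(w,S)$ with $x|_w\in S$. Its weight is $1+8y$. It is a cover, because $x|_w$ lies either in some $S_j$ or in the residue. In the latter case, $C(x)$ contains a label vertex of any corresponding edge (E1). For an edge (E2), the labels $x|_w$ and $x|_{w'}$ have the same projection, so they cannot both lie in the residues.

The starting and goal covers are $C(x^{\mathsf{start}})$ and $C(x^{\mathsf{goal}})$.

**Correctness.** Changing one variable affects only the windows that contain it, which gives the following lemma.

**Lemma 5.6** (Completeness). *In the completeness case, $\mathsf{opt}\le1+8y+O_r(1/n)$.*

**Lemma 5.7** (Soundness). *In the soundness case, $\mathsf{opt}\ge2+16y-11y^2$.*

For large $n$, the ratio of these bounds exceeds $2-11y^2\ge2-3600/r^2$. Theorem 5.4 then follows from Observation 2.1.

*Proof of Lemma 5.7.* Let $C$ be a cover of weight below $2+16y-11y^2$, which is less than $3$. Define
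$$\Lambda(v)=\{\beta:(v,\beta)\in C\},\qquad\mathcal U_w=\{S:(w,S)\notin C\},\qquad\ell(w)=\ell(\mathcal U_w).$$
The weight of $C$ is $\mathbb E_v|\Lambda(v)|+8\,\mathbb E_w[1-\mu_y(\mathcal U_w)]$. The edges (E1) with empty residue force $\ell(w)\ge1$.

*Step 1: the cover is thin.* Call $C$ *label-thin* if $\Pr_v[|\Lambda(v)|\le1]\ge y^2$. Call it *set-thin* if $\Pr_w[\ell(w)=1]\ge y^2$. If neither holds, Lemma 5.5 shows that its weight is at least
$$(1-y^2)\bigl(2+8(2y-y^2)\bigr)\ge2+16y-11y^2,$$
a contradiction. So $C$ is thin in at least one sense. Each kind of thinness passes to any cover contained in $C$.

*Step 2: defining strategies.* Call $w$ *usable* if $\ell(w)\le2D$. The weight of $C$ is below $3$, so Lemma 5.5 shows that $w$ is usable with probability at least $1/4$.

For usable $w$, choose a smallest residue $B(w)$ of $s$ members of $\mathcal U_w$, by a fixed rule. Some $a\in B(w)$ satisfies
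$$\sigma(a)\in\Lambda(\sigma(w))\quad\text{for every selector }\sigma. \tag{5.3}$$
Otherwise, choosing a violating selector for each $a\in B(w)$ would give an edge (E1) that $C$ misses. Let $a(w)$ be the first such label.

For $\lambda\in[0,1]$, define a strategy $P^\lambda$ as follows. It puts mass $1$ on $a(w)$ if $\ell(w)=1$, and mass $\lambda$ on $a(w)$ if $1<\ell(w)\le2D$. It puts no mass on the other windows.

*Step 3: decisiveness.* We claim that $P^\lambda$ is decisive in each of the following cases:

- $C$ is label-thin and $\lambda=1$;
- $C$ is set-thin and $\lambda=0$;
- $C$ is thin in both senses and $\lambda$ is arbitrary.

In each case, the average mass of $P^\lambda_w$ is at least $y^2=2\gamma$. By Lemma 4.2, the mass of $Q_v$ is below $\gamma$ with probability at most $m/(M\gamma^2)\le\gamma$.

It therefore suffices to show that $Q_v$ is supported on at most one point with probability at least $2\gamma$. If $C$ is label-thin, this follows from (5.3), which confines $Q_v$ to $\Lambda(v)$. If $\lambda=0$, it holds for every $v$: two windows with singleton residues that projected to different strings at $v$ would give an uncovered edge (E2).

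*Step 4: following the sequence.* Suppose some sequence has cost below $2+16y-11y^2$. Consecutive covers are nested, so they share a kind of thinness. For each step, use $\lambda=1$ or $\lambda=0$ accordingly.

Changing a set vertex affects the strategy at only one large window. Changing a label vertex $(v,\beta)$ affects it only at large windows that contain the first variable of $v$. So each step moves the strategy by at most $2M\Delta/n\le\xi$.

If two successive steps use different values of $\lambda$, the cover between them is thin in both senses. At that cover, we move $\lambda$ from one value to the other in increments of at most $\xi$.

Finally, for $C=C(x)$ we have $B(w)=\{x|_w\}$, so the strategy is faithful to $x$. By Theorem 4.1, we are not in the soundness case. ∎

### 5.3 NP-completeness Above $2/\sqrt3$

It remains to prove the NP-hardness in Corollary 1.4. We adapt the switching gadget of [IDH+11].

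By [KMS17, DKKMS18, KMS18], for every $\varepsilon>0$ it is NP-hard to distinguish $N$-vertex graphs $G$ with minimum cover size $\tau(G)\le(1/\sqrt2+\varepsilon)N$ from those with $\tau(G)\ge(1-\varepsilon)N$.

Add to $G$ a disjoint complete bipartite graph whose sides $A$ and $B$ have size $a=\lceil(1-1/\sqrt2)N\rceil$. Let $C^{\mathsf{start}}=V(G)\cup A$ and $C^{\mathsf{goal}}=V(G)\cup B$.

Every cover contains $A$ or $B$, so every sequence passes through a cover that contains both. Conversely, we can shrink $V(G)$ to a minimum cover, exchange $A$ for $B$, and restore $V(G)$. Hence
$$\mathsf{opt}=\max\{N+a,\ \tau(G)+2a\}.$$
As $\varepsilon\to0$ and $N\to\infty$, the ratio between the two cases tends to $(10-\sqrt2)/7>1.22$. Together with Theorems 3.1 and 5.1 and the 2-approximation of [IDH+11], this proves Corollary 1.4. ∎

## References

- **[BGS98]** M. Bellare, O. Goldreich, M. Sudan. Free bits, PCPs, and nonapproximability—towards tight results. *SIAM J. Comput.*, 1998.
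- **[DG08]** I. Dinur, E. Goldenberg. Locally testing direct products in the low error range. *FOCS*, 2008.
- **[DGKR05]** I. Dinur, V. Guruswami, S. Khot, O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM J. Comput.*, 2005.
- **[DKKMS18]** I. Dinur, S. Khot, G. Kindler, D. Minzer, M. Safra. Towards a proof of the 2-to-1 games conjecture? *STOC*, 2018.
- **[FGLSS96]** U. Feige, S. Goldwasser, L. Lovász, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM*, 1996.
- **[Fra87]** P. Frankl. The shifting technique in extremal set theory. *Surveys in Combinatorics*, 1987.
- **[FT18]** P. Frankl, N. Tokushige. *Extremal Problems for Finite Sets*. AMS, 2018.
- **[GKMRW25]** V. Guruswami, Karthik C. S., P. Manurangsi, X. Ren, K. Wu. On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results. arXiv:2312.17140.
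- **[Hås01]** J. Håstad. Some optimal inapproximability results. *J. ACM*, 2001.
- **[HO24a]** S. Hirahara, N. Ohsaka. Optimal PSPACE-hardness of approximating set cover reconfiguration. *ICALP*, 2024. arXiv:2402.12645.
- **[HO24b]** S. Hirahara, N. Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. *STOC*, 2024.
- **[HO26]** S. Hirahara, N. Ohsaka. Optimal PSPACE-hardness of approximating $q$-CSP reconfiguration. arXiv:2607.28099.
- **[HOST26]** H. P. Hoang, N. Ohsaka, R. Saito, Y. Tamura. On (in)approximability of MaxMin independent set reconfiguration. *ICALP*, 2026.
- **[IDH+11]** T. Ito, E. D. Demaine, N. J. A. Harvey, C. H. Papadimitriou, M. Sideri, R. Uehara, Y. Uno. On the complexity of reconfiguration problems. *Theor. Comput. Sci.*, 2011.
- **[IKW12]** R. Impagliazzo, V. Kabanets, A. Wigderson. New direct-product testers and 2-query PCPs. *SIAM J. Comput.*, 2012.
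- **[KMS17]** S. Khot, D. Minzer, M. Safra. On independent sets, 2-to-2 games, and Grassmann graphs. *STOC*, 2017.
- **[KMS18]** S. Khot, D. Minzer, M. Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. *FOCS*, 2018.
- **[LM19]** D. Lokshtanov, A. E. Mouawad. The complexity of independent set reconfiguration on bipartite graphs. *ACM Trans. Algorithms*, 2019.
- **[OAI26]** OpenAI. The factor-two hardness threshold for vertex cover. Preprint, 2026.
- **[OD14]** R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
- **[Ohs23]** N. Ohsaka. Gap preserving reductions between reconfiguration problems. *STACS*, 2023.
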